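\documentclass[10pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Irreducibility of Neumann eigenspaces\\ in generic symmetric regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite subgroup of $O(n)$. Marrocos and Pereira proved that, if the irreducible representations of $G$ have dimension at most $2$, then every eigenspace of the Neumann Laplacian in a generic $G$-invariant region is irreducible. We give a short proof which uses only the first derivative of the eigenvalues and applies to every finite $G$. The region is deformed until it contains a straight tube, where the variables separate, and the conclusion is carried back by analyticity.
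\end{abstract}

\tableofcontents

\section{Introduction}

The response of the eigenvalues of the Laplacian to a motion of the boundary has been studied since Rayleigh and Hadamard. A systematic account is given in Henry's book \cite{henry}. When no symmetry is imposed, the eigenvalues of a generic region are simple \cite{micheletti,uhlenbeck,henry}.

Let now $G$ be a compact subgroup of $O(n)$, and call $\Omega\subset\R^n$ \textit{$G$-symmetric} if $g\Omega=\Omega$ for all $g\in G$. The group acts on each eigenspace by $u\mapsto u\circ g^{-1}$, and this usually forces multiple eigenvalues. Following Arnold \cite{arnold}, one expects no further multiplicity in the generic case. Each eigenvalue should be \textit{$G$-simple}, which means that its eigenspace is an irreducible real representation of $G$. For the Dirichlet problem, Pereira \cite{pereira} proved this for finite groups whose irreducible representations have dimension at most $2$. For the Neumann problem
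\begin{equation}\label{neumann}
(\Delta+\lambda)u=0\ \text{ in }\Omega,\qquad \frac{\partial u}{\partial N}=0\ \text{ on }\partial\Omega,
\end{equation}
Marrocos and Pereira \cite{mp} posed the following conjecture.

\begin{conjecture}\label{conj}
For every compact $G\subset O(n)$, the regions in which all eigenvalues of \eqref{neumann} are $G$-simple are residual among the bounded, connected, regular $G$-symmetric regions.
\end{conjecture}

Their main theorem confirms it, in the $C^3$ topology, for finite groups with the same bound on the dimensions. Their proof first splits the eigenvalues inside each isotypic component and then separates different components. Both steps need the second derivative of the eigenvalues, which leads to boundary operators that are analyzed by Henry's method of rapidly oscillating solutions. The second step ends with a rigidity lemma for maps into $\R^2$, and this is the source of the bound.

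A restriction on the dimensions also occurs in Zelditch's work on Riemannian covers \cite{zelditch}. Morozov and Shelukhin \cite{ms} have recently removed it on closed manifolds, using transversality methods from symplectic topology. They vary the metric or a potential, whereas in Conjecture \ref{conj} only the boundary may move.

We prove Conjecture \ref{conj} for \textit{every finite group}, in the $C^m$ topology for every $m\ge2$ (Theorem \ref{main}). The planar case follows for all compact groups (Corollary \ref{planar}). The proof needs no second derivative, no isotypic decomposition and no distinction of cases.

The idea is to choose the region in which to compute. By analyticity, it is enough to find one good region in each isotopy class, so we may assume that the region contains a straight tube. A reducible eigenspace which does not split to first order gives a quadratic relation among its eigenfunctions on the boundary. In the tube these eigenfunctions are series in the modes $e^{\pm t\sqrt{\mu_j-\lambda}}\psi_j(z)$, where $(\mu_j,\psi_j)$ are the eigenpairs of the cross-section. For all but countably many $\lambda$ the square roots are rationally independent. The products of the modes can then be told apart, and the relation must be trivial.

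Several ingredients are borrowed. Spreading a spectral property from one region along analytic paths is the method of Hillairet and Judge \cite{hj} and of Privat and Sigalotti \cite{ps}. The latter also verify the independence of squared eigenfunctions in a model region by separating variables. The invariant sums in Theorem \ref{split} are those of \cite{pereira,mp}. Removing resonances among square roots by varying a parameter is familiar from the Klein--Gordon equation \cite{bambusi}, and Lemma \ref{bohr} is Bohr's mean value argument. The new step is the use of a tube, in Theorem \ref{indep}.

\section{Preliminaries}

\subsection{Definitions and standard results}\label{standard}

We fix an integer $m\ge2$. Except in Corollary \ref{planar}, the group $G$ is finite. A \textit{region} is a bounded connected open set with $C^m$ boundary, and $N$ is its outer unit normal. Eigenvalues and eigenfunctions refer to the Neumann problem. When the eigenvalue $\lambda$ is understood, we write
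\[
\Q(u,v)=\nabla u\cdot\nabla v-\lambda uv .
\]

The eigenfunctions of a region $D\subset\R^n$ are analytic in $D$ and belong to $H^2(D)\cap C^1(\overline D)$. If $u$ is normalized in $L^2$, iteration of the $W^{2,p}$ estimates \cite[Chapter 2]{grisvard} gives $\|u\|_{C^1}\le C(1+\lambda)^C$, with $C$ depending only on $D$. By Weyl's law, the $k$-th eigenvalue is of order $k^{2/n}$. Finally, an eigenfunction cannot vanish on a nonempty open subset of $\partial D$. Otherwise its extension by zero would solve the equation in a small ball, and would be analytic there.

\subsection{Perturbation of domains}

Fix a $G$-symmetric region $\Omega$. Let $X=\mathrm{Diff}^m_G(\Omega)$ be the set of $C^m$ embeddings $h:\overline\Omega\to\R^n$ that commute with $G$. It is an open subset of the Banach space of equivariant $C^m$ maps. The $G$-symmetric regions near $\Omega$ are, by definition, the sets $h(\Omega)$ with $h\in X$ near the inclusion. It therefore suffices to study genericity in $X$.

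Let $0=\lambda_1(h)<\lambda_2(h)\le\cdots$ be the eigenvalues of $h(\Omega)$, and put
\[
X_k=\{h\in X:\lambda_k(h)\text{ is $G$-simple}\},\qquad X_\infty=\bigcap_{k\ge1}X_k .
\]

The map $u\mapsto|\det h'|^{1/2}\,u\circ h$ is an equivariant isometry of $L^2(h(\Omega))$ onto $L^2(\Omega)$. It turns the Neumann Laplacian into a self-adjoint operator $A_h$ which commutes with $G$ and has compact resolvent. The quadratic form of $A_h$ has the fixed domain $H^1(\Omega)$ and depends analytically on $h$. Thus the classical perturbation theory applies; see \cite[Chapter VII]{kato}, in particular Theorem 3.9 and Remark 4.22 there.

\begin{theorem}[Rellich, Kato]\label{rk}
\begin{enumerate}
\item Each $\lambda_k(h)$ is continuous. The spectral projection of $A_h$ for a bounded interval is norm continuous at every $h$ for which the endpoints are not eigenvalues.
\item Let $h_s=h_0+sw$, $s\in I$, be a segment in $X$. There are analytic curves $\nu_j:I\to\R$ and $e_j:I\to H^1(\Omega)$ such that, for each $s$, the $e_j(s)$ form an orthonormal basis of $L^2(\Omega)$ and $A_{h_s}e_j(s)=\nu_j(s)e_j(s)$.
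\end{enumerate}
\end{theorem}

\section{Continuity and analytic curves of eigenvalues}

\subsection{Continuity}

Let $P_1,P_2$ be orthogonal projections commuting with $G$, with $\|P_1-P_2\|<1$. Then $P_2$ maps the range of $P_1$ equivariantly and bijectively onto its own range. Hence \textit{irreducibility is locally constant along a continuous family of invariant subspaces}.

\begin{lemma}\label{open}
Each $X_k$ is open.
\end{lemma}

\begin{proof}
Let $h_0\in X_k$, and isolate $\lambda_k(h_0)$ in a small interval. For $h$ near $h_0$, the spectral subspace of $A_h$ for this interval is irreducible. It contains the eigenspace of $\lambda_k(h)$, and so equals it.
\end{proof}

\subsection{Analytic curves}

\begin{lemma}\label{spread}
If $X_\infty$ meets a connected component of $X$, it is dense in that component.
\end{lemma}

\begin{proof}
Let $h_s$, $0\le s\le1$, be a segment in $X$ with $h_1\in X_\infty$. For each $j$, let $E_j(s)$ be the span of those $e_l(s)$ for which $\nu_l\equiv\nu_j$. Two distinct analytic functions agree at only finitely many points of $[0,1]$. So, for $s$ outside a countable set $Z$, the $E_j(s)$ are exactly the eigenspaces of $A_{h_s}$. They are therefore $G$-invariant for $s\notin Z$, and by continuity for all $s$. Now $E_j(1)$ lies in an irreducible eigenspace, so it is irreducible, and then so is every $E_j(s)$. Thus $h_s\in X_\infty$ for $s\notin Z$.

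It follows that $X_\infty$ is dense in every ball of $X$ that it meets. Its closure in $X$ is therefore open as well as closed.
\end{proof}

We also need Hadamard's formula. Let $D=h(\Omega)$, let $\lambda$ be an eigenvalue of $D$ with eigenspace $E$, and let $V$ be an equivariant $C^m$ vector field on $\R^n$. Put
\begin{equation}\label{MV}
h_s=h+sV\circ h,\qquad M_V(u,v)=\int_{\partial D}(V\cdot N)\,\Q(u,v)\quad(u,v\in E).
\end{equation}

\begin{lemma}\label{hadamard}
If all the curves $\nu_j$ with $\nu_j(0)=\lambda$ have the same derivative $\dot\lambda$ at $s=0$, then $M_V(u,v)=\dot\lambda\int_Duv$ for all $u,v\in E$.
\end{lemma}

\begin{proof}
Take one such curve, and let $u_s\in H^1(D)$ be the corresponding eigenfunction of $h_s(\Omega)$ composed with $x\mapsto x+sV(x)$. With $F=I+sV'$ and $v\in E$,
\[
\int_D\bigl(F^{-T}\nabla u_s\cdot F^{-T}\nabla v-\nu_j(s)\,u_sv\bigr)\det F=0 .
\]
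Differentiate at $s=0$ and write $u=u_0$. The terms containing the derivative of $u_s$ cancel, because $v\in E$. This leaves
\[
\dot\lambda\int_Duv=\int_D\Q(u,v)\operatorname{div}V-\nabla u\cdot(V'+V'^{\,T})\nabla v .
\]
The last integrand is the divergence of $\Q(u,v)V-(V\cdot\nabla u)\nabla v-(V\cdot\nabla v)\nabla u$, whose flux through $\partial D$ is $M_V(u,v)$. As $j$ varies, the functions $u_0$ span $E$.
\end{proof}

\section{Generic $G$-simplicity}

\subsection{Regions with a tube}

In this subsection $n\ge2$.

\begin{definition}
Let $\Sigma$ be a region in $\R^{n-1}$. A \textit{$\Sigma$-tube} of a $G$-symmetric region $D$ is a set $T\subset D$ which equals $\Sigma\times(-L,L)$ in suitable Cartesian coordinates $(z,t)$, and is such that
\begin{enumerate}
\item the \textit{wall} $\partial\Sigma\times(-L,L)$ lies in $\partial D$;
\item removing any section $\Sigma\times\{t\}$, $|t|<L$, disconnects $D$;
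\item the sets $g\overline T$, $g\in G$, are pairwise disjoint.
\end{enumerate}
\end{definition}

A shorter piece of a tube is a tube. A tube also remains one after $\overline D$ is moved by an equivariant embedding that fixes $\overline T$ pointwise. The next lemma says that tubes can always be created, by pushing out a small finger and its images under $G$.

\begin{lemma}\label{finger}
Let $\Sigma_0=\{\rho<1\}$, where $\rho$ is homogeneous of degree one, and is positive and $C^m$ on $\R^{n-1}\setminus\{0\}$. Every component of $X$ contains an $h$ such that $h(\Omega)$ has an $r\Sigma_0$-tube for some $r>0$.
\end{lemma}

\begin{proof}
Let $D$ be the image of $\Omega$ under any element of the component. The points fixed by some $g\ne I$ form a finite union of proper subspaces. Following a ray that meets $D$ and avoids them, we reach a point $p\in\partial D$ with trivial stabilizer. Choose coordinates centered at $p$ and a small cube $K$ around $p$, such that the $g\overline K$ are disjoint and $D=\{t<f(z)\}$ in $K$. An isotopy supported in $K$ extends equivariantly to the cubes $gK$, and so gives a path in $X$. We apply two such isotopies, each with parameter $0\le s\le1$.

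For small $r$, choose a $C^m$ function $f_1$, with $|f_1-f|=O(r)$, such that
\[
f_1\ge r/2\ \text{ if }\rho\le r/2,\qquad f_1=r-\rho\ \text{ if }r/2\le\rho\le2r,\qquad f_1=f\ \text{ if }\rho\ge3r .
\]
Let $\chi(t)$ be a fixed cutoff equal to $1$ near $0$. If $r$ is small enough, the maps $(z,t)\mapsto\bigl(z,\,t+s\chi(t)(f_1-f)(z)\bigr)$ are diffeomorphisms, and they deform $D$ into $\{t<f_1(z)\}$. Over $\{\rho<2r\}$, the section of the new region at a small height $t$ is $(r-t)\Sigma_0$. Removing it cuts off the cap above it.

Next let $\chi_1(z)$ be a cutoff supported in $\{\rho<2r\}$ and equal to $1$ near $r\overline{\Sigma}_0$. Let $0\le\chi_2(t)\le1$ be equal to $1$ near $0$, with support so short that the maps
\[
(z,t)\mapsto\Bigl(z+s\chi_1(z)\chi_2(t)\frac{t}{r-t}\,z,\ t\Bigr)
\]
are diffeomorphisms. For $s=1$ and $t$ near $0$, they carry $(r-t)\Sigma_0$ onto $r\Sigma_0$.
\end{proof}

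The following result does not involve the symmetry. It is proved in Section \ref{separation}.

\begin{theorem}\label{indep}
Let $\Sigma\subset\R^{n-1}$ be a region whose eigenvalues are all simple. There is a countable set $S\subset\R$, depending only on $\Sigma$, with the following property. If $D$ has a $\Sigma$-tube, and $u_1,\dots,u_d$ are linearly independent eigenfunctions of $D$ with a common eigenvalue $\lambda\notin S$, then the functions $\Q(u_\alpha,u_\alpha)$, $1\le\alpha\le d$, are linearly independent on the wall of the tube.
\end{theorem}

\begin{theorem}\label{split}
Let $\Sigma$ be as in Theorem \ref{indep}, and let $\T$ be the set of $h\in X$ for which $h(\Omega)$ has a $\Sigma$-tube. Then $X_k\cap\T$ is dense in $\T$ for every $k$.
\end{theorem}

\begin{proof}
Since $\lambda_1=0$ is always simple, let $k\ge2$. Let $O\subset X$ be an open set meeting $\T$, and choose $h\in O\cap\T$ for which the multiplicity $d$ of $\lambda=\lambda_k(h)$ is least. Let $D=h(\Omega)$, and let $E$ be the eigenspace of $\lambda$.

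Call an equivariant $C^m$ field $V$ \textit{admissible} if it vanishes on some $\Sigma$-tube of $D$. For such $V$ and small $s$, the embedding $h_s$ of \eqref{MV} lies in $O\cap\T$. It has exactly $d$ eigenvalues near $\lambda$. One of them is $\lambda_k(h_s)$, whose multiplicity is at least $d$, so they all coincide. Hence $h_s$ is again a minimizer, and by Lemma \ref{hadamard} the form $M_V$ is the $L^2$ inner product multiplied by $\frac{d}{ds}\lambda_k(h_s)|_{s=0}$.

Take two pieces of a tube with disjoint closures, and a smooth invariant function $\chi$ equal to $0$ on one and to $1$ on the other. Then any equivariant $V=\chi V+(1-\chi)V$ is a sum of two admissible fields. Therefore, at every minimizer,
\begin{equation}\label{scalar}
M_V\text{ is a multiple of the inner product on $E$, for every equivariant }V .
\end{equation}
The field $V(x)=x$ dilates $D$, so its multiple is $-2\lambda\neq0$. Consequently some admissible field moves $\lambda_k$ with nonzero speed. Since $S$ is countable, we may replace $h$ by a suitable $h_s$ and assume that $\lambda\notin S$.

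Suppose that $E$ is the orthogonal sum of two invariant subspaces, of dimensions $d',d''>0$. Take an orthonormal basis $u_1,\dots,u_d$ adapted to this splitting, and put
\[
q=\frac1{d'}\sum_{\alpha\le d'}\Q(u_\alpha,u_\alpha)-\frac1{d''}\sum_{\alpha>d'}\Q(u_\alpha,u_\alpha).
\]
Each sum is independent of the choice of orthonormal basis in its subspace, so $q$ is $G$-invariant. By \eqref{scalar}, $\int_{\partial D}(V\cdot N)\,q=0$ for every equivariant $V$. The integral is unchanged when an arbitrary $V$ is replaced by its average $|G|^{-1}\sum_g g^{-1}V\circ g$, so it vanishes for all $V$. Thus $q=0$ on $\partial D$, contrary to Theorem \ref{indep}. Hence $E$ is irreducible and $h\in X_k$.
\end{proof}

\subsection{General regions}

\begin{theorem}\label{main}
Let $G$ be any finite subgroup of $O(n)$, let $m\ge2$, and let $\Omega\subset\R^n$ be a bounded, connected, $G$-symmetric open set with $C^m$ boundary. For a residual set of $h\in\mathrm{Diff}^m_G(\Omega)$, all eigenvalues of the Neumann Laplacian in $h(\Omega)$ are $G$-simple.
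\end{theorem}

\begin{proof}
We use induction on $n$. The eigenvalues of an interval are simple, so let $n\ge2$. The statement in dimension $n-1$, for the trivial group, gives a region $\Sigma_0$ with simple eigenvalues that is as close as we wish to the unit ball. It is then of the form required in Lemma \ref{finger}, and its dilates also have simple eigenvalues.

Let $Y$ be a component of $X$. By Lemma \ref{finger} we can choose $\Sigma=r\Sigma_0$ so that $\T\cap Y\ne\emptyset$. The closure of $\T\cap Y$ in $Y$ is completely metrizable. By Lemma \ref{open} and Theorem \ref{split}, each $X_k$ meets it in a relatively open and dense subset. Baire's theorem gives a point of $X_\infty$ in $Y$. By Lemma \ref{spread}, $X_\infty$ is dense in $Y$. Therefore all the open sets $X_k$ are dense in $X$.
\end{proof}

\begin{corollary}\label{planar}
Conjecture \ref{conj} holds for every compact subgroup of $O(2)$.
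\end{corollary}

\begin{proof}
Only $SO(2)$ and $O(2)$ are not covered by Theorem \ref{main}, and their symmetric regions are discs and annuli. Each angular frequency $j\ge0$ gives a radial problem with simple eigenvalues $\lambda_{j,0}<\lambda_{j,1}<\cdots$, and each of these contributes an irreducible space. We need the numbers $\lambda_{j,p}$ to be distinct. For a disc this holds because the derivatives of Bessel functions of distinct nonnegative integer orders have no common positive zero \cite{hs}. For the annulus $a<|x|<1$, the number $\lambda_{j,p}$ is analytic in $a$ and strictly increasing in $j$. By the min-max principle, $(1-a)^2\lambda_{j,p}\to p^2\pi^2$ as $a\to1$. So these analytic functions are distinct, and their values are distinct for all but countably many $a$.
\end{proof}

\section{Separation of variables in a tube}\label{separation}

This section proves Theorem \ref{indep}. We begin with two elementary lemmas.

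\begin{lemma}\label{bohr}
Let $\Lambda\subset\C$ be a countable set on which the imaginary part takes finitely many values. Let $\delta>0$ and $\sum_{\omega\in\Lambda}|c_\omega|e^{\delta|\omega|}<\infty$. If $\sum_{\omega}c_\omega e^{\omega t}=0$ for $-\delta<t<\delta$, then all $c_\omega$ vanish.
\end{lemma}

\begin{proof}
The sum is holomorphic in the strip $|\operatorname{Re}t|<\delta$, so it vanishes on the imaginary axis. Discard the zero terms. If any term remains, let $\omega_0$ be an exponent with least imaginary part. Then $\sum c_\omega e^{i(\omega-\omega_0)s}=0$, and for $s\ge0$ each exponential has modulus at most $1$. Average over $0\le s\le R$ and let $R\to\infty$. Dominated convergence gives $c_{\omega_0}=0$, a contradiction.
\end{proof}

Let $\mu_1<\mu_2<\cdots$ be the eigenvalues of $\Sigma$, with real orthonormal eigenfunctions $\psi_j$. Let $\kappa_j=\sqrt{\mu_j-\lambda}$, taken positive for $\lambda<\mu_j$ and continued holomorphically to the plane cut along the ray $\{\mu_j-is:s\ge0\}$. We extend the indices to all nonzero integers by $\kappa_{-j}=-\kappa_j$ and $\psi_{-j}=\psi_j$. The modes $w_j=e^{\kappa_jt}\psi_j(z)$ satisfy
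\[
\Q(w_j,w_k)=e^{(\kappa_j+\kappa_k)t}\,p_{jk}(z),\qquad
p_{jk}=\nabla\psi_j\cdot\nabla\psi_k+(\kappa_j\kappa_k-\lambda)\psi_j\psi_k ,
\]
where all products are complex bilinear.

\begin{lemma}\label{nonres}
There is a countable set $S\subset\R$, containing every $\mu_j$, such that for real $\lambda\notin S$
\begin{enumerate}
\item the numbers $\kappa_1,\kappa_2,\dots$ are linearly independent over the rationals;
\item if $j+k\ne0$, then $p_{jk}$ does not vanish identically on $\partial\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The plane with all the rays removed is open and connected, and contains every real number other than the $\mu_j$. A nonconstant holomorphic function on it has countably many zeros. So it suffices to express each of the countably many conditions as the nonvanishing of such a function of $\lambda$.

A rational combination of $\kappa_1,\kappa_2,\dots$ in which $\kappa_j$ occurs has a branch point at $\mu_j$, so it is not constant. For the second assertion, Section \ref{standard} provides $z\in\partial\Sigma$ with $\psi_j(z)\psi_k(z)\ne0$. The function $\kappa_j\kappa_k-\lambda$ equals $\mu_{|j|}-2\lambda$ if $j=k$, and has a branch point at $\mu_{|j|}$ if $|j|\ne|k|$. In both cases $p_{jk}(z)$ is a nonconstant function of $\lambda$.
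\end{proof}

\begin{proof}[Proof of Theorem \ref{indep}]
Take $S$ from Lemma \ref{nonres}, and suppose that $\sum_\alpha b_\alpha\Q(u_\alpha,u_\alpha)=0$ on the wall of $\Sigma\times(-L,L)$. Put $U=(u_1,\dots,u_d)$, and for $x,y\in\C^d$ write $[x,y]=\sum_\alpha b_\alpha x_\alpha y_\alpha$.

For $j\ge1$, let $c_j(t)=\int_\Sigma U(z,t)\psi_j(z)\,dz$. The equation and the boundary condition on the wall give $c_j''=\kappa_j^2c_j$. Hence $c_j=a_je^{\kappa_jt}+a_{-j}e^{-\kappa_jt}$, with $a_{\pm j}\in\C^d$. Both $c_j$ and $c_j'$ are bounded uniformly in $j$ and $t$, and all but finitely many $\kappa_j$ are real. Letting $t\to\pm L$ in $2a_{\pm j}e^{\pm\kappa_jt}=c_j\pm c_j'/\kappa_j$, we get $|a_{\pm j}|\le Ce^{-L|\kappa_j|}$. With the bounds of Section \ref{standard}, applied to $\Sigma$, this gives
\begin{equation}\label{series}
U=\sum_{j\ne0}a_jw_j\quad\text{for }|t|\le L/2,\qquad
\sum_{j\ne0}|a_j|\,(1+|\kappa_j|)\,\|\psi_j\|_{C^1}\,e^{L|\kappa_j|/2}<\infty .
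\end{equation}
Our relation therefore reads
\[
\sum_{j,k}[a_j,a_k]\,p_{jk}(z)\,e^{(\kappa_j+\kappa_k)t}=0\qquad(z\in\partial\Sigma,\ |t|<L/2).
\]
If $j+k\ne0$, rational independence shows that the exponent $\kappa_j+\kappa_k$ arises only from the pairs $(j,k)$ and $(k,j)$, which have the same coefficient. Lemma \ref{bohr} gives $[a_j,a_k]\,p_{jk}=0$ on $\partial\Sigma$. By the second part of Lemma \ref{nonres},
\begin{equation}\label{orth}
[a_j,a_k]=0\qquad\text{whenever }j+k\ne0 .
\end{equation}

It remains to treat $\gamma_j=[a_j,a_{-j}]=\gamma_{-j}$. The function $f_j=[a_j,U]$ is a complex linear combination of the $u_\alpha$, so it solves the Neumann problem in all of $D$. By \eqref{series} and \eqref{orth}, it equals $\gamma_je^{-\kappa_jt}\psi_j(z)$ in the middle half of the tube. The section $t=0$ cuts $D$ into two parts, and Green's identity in either of them gives
\[
0=\int_{\Sigma\times\{0\}}\bigl(f_j\,\partial_tf_{-j}-f_{-j}\,\partial_tf_j\bigr)\,dz=2\kappa_j\gamma_j^2 .
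\]
Thus $\gamma_j=0$. So $f_j$ vanishes on an open set, and by analyticity in all of $D$.

Since the $u_\alpha$ are linearly independent, $b_\alpha(a_j)_\alpha=0$ for all $\alpha$ and $j$. If some $b_\alpha$ were nonzero, \eqref{series} would make $u_\alpha$ vanish on an open set, which is impossible. Hence all $b_\alpha$ are zero.
\end{proof}

\begin{remark}
Theorem \ref{main} also holds for the Dirichlet problem, which removes the bound on the dimensions from the result of \cite{pereira} quoted in the introduction. The changes are the following. The space $H^1$ is replaced by $H^1_0$, the flux in Lemma \ref{hadamard} becomes $-M_V$, and the case $k=1$ need not be set aside in Theorem \ref{split}. The $\psi_j$ are now Dirichlet eigenfunctions, so $p_{jk}=\partial_N\psi_j\,\partial_N\psi_k$ on $\partial\Sigma$. This is not identically zero, because extension by zero shows that neither factor vanishes on a nonempty open subset of $\partial\Sigma$.
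\end{remark}

\end{document}
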